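\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\def\mc{\mathcal}

\begin{document}

\title[Coxeter polynomials of posets and lattices]{Stable classification of the Coxeter polynomials of finite posets and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use elementary moves on finite posets to determine the Coxeter polynomials of incidence algebras up to a fixed stabilizing factor. Up to a power of $t+1$, the Coxeter polynomials of posets are exactly the monic self-reciprocal integer polynomials. Up to a power of $(t^6-1)^2$, those of lattices are exactly the monic self-reciprocal integer polynomials with second coefficient $1$. In particular every algebraic unit is a Coxeter eigenvalue of a lattice, and Lehmer's problem is equivalent to its restriction to Coxeter polynomials of lattices.
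\end{abstract}
\maketitle

\section{Introduction}
The Coxeter polynomial is a basic derived invariant of an algebra of finite global dimension; see \cite{LP} for a survey. For incidence algebras of posets it is particularly easy to compute. Ladkani used it to separate periodicity from non-negativity of the Euler form \cite{L1}, and Chapoton made it the basis of a series of conjectural derived equivalences between lattices and singularities \cite{C}.

\begin{defn}
Let $X$ be a finite poset. Let $Z_X$ be the matrix indexed by $X$ whose $(x,y)$ entry is $1$ if $x\leqslant y$ and $0$ otherwise. This is the Cartan matrix of the incidence algebra of $X$. The \textit{Coxeter polynomial} of $X$ is
$$\chi_X(t)=\det(tZ_X+Z_X^T),$$
the characteristic polynomial of the Coxeter transformation $-Z_X^{-1}Z_X^T$.
\end{defn}

This paper concerns the inverse problem, stated recently in \cite{G}: find necessary and sufficient conditions for a polynomial to be the Coxeter polynomial of an algebra in a given class. We treat the incidence algebras of posets and of lattices.

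Some necessary conditions are classical. The polynomial $\chi_X$ is monic and \textit{self-reciprocal}, meaning that $t^n\chi_X(1/t)=\chi_X(t)$ where $n$ is its degree, and $\chi_X(-1)$ is a square \cite{LP}. Its second coefficient is an Euler characteristic \cite{H1}, equal to $1$ for a lattice. For trees the roots are real or of modulus one \cite{A}. The closest realization results we know are the theorems of Estes \cite{E} and Salez \cite{S} that every totally real algebraic integer is an eigenvalue of a graph, and indeed of a tree. These yield only Coxeter eigenvalues which are real or of modulus one, and they do not control the other eigenvalues.

There are only finitely many posets of each size, so almost no polynomial of a given degree is itself the Coxeter polynomial of a poset. We therefore allow multiplication by powers of one fixed polynomial, and we solve the problem in this stable form. Our main theorems are the following.

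\begin{thm}\label{main1}
For $f\in\ZZ[t]$ the following are equivalent.
\begin{enumerate}
\item $f$ is monic and self-reciprocal.
\item For some $k\geqslant0$, $(t+1)^kf$ is the Coxeter polynomial of a finite poset.
\item For all large $k$, $(t+1)^kf$ is the Coxeter polynomial of a connected finite poset which has no chain of four elements.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
For $f\in\ZZ[t]$ the following are equivalent.
\begin{enumerate}
\item $f$ is self-reciprocal and of the form $t^n+t^{n-1}+(\text{lower terms})$, $n\geqslant1$.
\item For some $k\geqslant0$, $(t^6-1)^{2k}f$ is the Coxeter polynomial of a finite lattice.
\item For all large $k$, $(t^6-1)^{2k}f$ is the Coxeter polynomial of a finite lattice.
\end{enumerate}
\end{thm}

We do not determine the least admissible $k$, so the problem with no stabilizing factor is not settled here. The factors we allow do not change the Mahler measure or the spectral radius, however. The Mahler measure of Coxeter polynomials was studied by de la Pe\~na \cite{P}, and for lattices we obtain the following.

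\begin{cor}\label{cor}
Every monic self-reciprocal $f\in\ZZ[t]$ divides the Coxeter polynomial of some finite lattice, with a quotient whose roots are sixth roots of unity. Consequently:
\begin{enumerate}
\item the roots of Coxeter polynomials of finite lattices are exactly the algebraic units;
\item there are monic integer polynomials of Mahler measure greater than $1$ and arbitrarily close to $1$ (Lehmer's problem) if and only if there are such Coxeter polynomials of finite lattices.
\end{enumerate}
\end{cor}

The paper is organized as follows. In section \ref{sec:pencil} we attach a hermitian matrix to a poset, and a rational function, its \textit{value}, to each subset. In section \ref{sec:moves} we introduce the elementary moves and find which values they produce. The main step for lattices is the construction of a poset of value $-1$ which becomes a lattice when a least and a greatest element are added. In section \ref{sec:normal} we reduce an arbitrary Cartan matrix to a normal form and prove the theorems. For posets we prove more than theorem \ref{main1}: every integer matrix of determinant $1$ is stably realized (theorem \ref{cartan}).

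\section{Cartan pencils of posets}\label{sec:pencil}
All posets are finite, and the empty poset is allowed. Put
$$p=\frac{t}{1+t},\qquad q=\frac1{1+t}=1-p,\qquad u=pq,\qquad R=\ZZ[p]\subset\mathbb{Q}(t).$$
The involution $t\mapsto1/t$, written with a bar, exchanges $p$ and $q$. For a matrix $G$ we write $G^*=\overline{G}^{\,T}$, and we call $G$ \textit{hermitian} if $G^*=G$. Since $p^2=p-u$ we have $R=\ZZ[u]\oplus p\,\ZZ[u]$, and the elements of $R$ fixed by the involution are those of $\ZZ[u]$.

\begin{lem}\label{recip}
If $f\in\ZZ[t]$ is monic and self-reciprocal of degree $n$, then $f/(1+t)^n$ lies in $1+u\ZZ[u]$.
\end{lem}
\begin{proof}
Write $f=\sum c_it^i$. Then $f/(1+t)^n=\sum c_ip^iq^{n-i}$ is an element of $R$ fixed by the involution. At $p=0$ it equals $c_0=1$.
\end{proof}

For a poset $X$ we define its \textit{Cartan pencil} $H_X$, and its determinant $F_X$, by
$$H_X=pZ_X+qZ_X^T,\qquad F_X=\det H_X=\frac{\chi_X}{(1+t)^{|X|}}.$$
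The matrix $H_X$ is hermitian, and $F_X\in1+u\ZZ[u]$. We write $\one_Y$ for the indicator vector of a subset $Y\subseteq X$.

\begin{defn}
For $Y,Y'\subseteq X$ put $\langle Y,Y'\rangle=\one_Y^TH_X^{-1}\one_{Y'}\in\mathbb{Q}(t)$. The \textit{value} of $Y$ is $v(Y)=\langle Y,Y\rangle$. The value of the poset $X$ is $v(X)$. We call $X$ \textit{neutral} if $F_X=1$.
\end{defn}

We have $\langle Y',Y\rangle=\overline{\langle Y,Y'\rangle}$. Passing to the opposite poset transposes $H_X$, so it preserves $F_X$ and all values. Under disjoint unions $F_X$ and $\chi_X$ multiply and the pairings add. In particular a poset is neutral if and only if all its connected components are. In a neutral poset all pairings lie in $R$ and all values lie in $\ZZ[u]$.

Put $\sigma_X=Z_X^{-T}Z_X$. Then $\chi_X=\det(I+t\sigma_X)$, and expanding at $t=0$ gives
\begin{equation}\label{series}
\langle Y,Y'\rangle=(1+t)\sum_{k\geqslant0}a_k(Y,Y')(-t)^k,\qquad a_k(Y,Y')=\one_Y^T\sigma_X^kZ_X^{-T}\one_{Y'}.
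\end{equation}
For a cartesian product of posets, $Z$ and $\sigma$ are Kronecker products. Hence
\begin{equation}\label{product}
a_k(Y_1\times Y_2,\,Y_1'\times Y_2')=a_k(Y_1,Y_1')\,a_k(Y_2,Y_2').
\end{equation}

\begin{lem}\label{necessary}
The polynomial $\chi_X$ is monic and self-reciprocal, and its coefficient of $t$ is the value at $t=0$ of $v(X)$. This coefficient is $1$ if $X$ has a least element.
\end{lem}
\begin{proof}
The first statement follows from $\det Z_X=1$ and transposition. The entries of $Z_X^{-1}$ vanish wherever those of $Z_X$ do, so the coefficient of $t$ is $\tr\sigma_X=\one_X^TZ_X^{-1}\one_X=a_0(X,X)$. If $X$ has a least element then $\one_X^T$ is a row of $Z_X$, so this number is $1$.
\end{proof}

We now compute three families of examples. Let $T(a,b,c)$ be the poset made of three antichains of sizes $a,b,c$, in that order from the bottom, each element lying below all elements of the higher antichains.

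\begin{lem}\label{tri}
We have $F_{T(a,b,c)}=1-u(ab+bc+ca-abc)$. Suppose that $1/a+1/b+1/c=1$, so that $T(a,b,c)$ is neutral. Let $N$ be the union of the two lower antichains and let $y$ be a minimal element. Then
$$v(N)=a+b-ab,\qquad\langle\{y\},N\rangle=1-bp,\qquad v(\{y\})=1-(bc-b-c)u.$$
\end{lem}
\begin{proof}
The pencil acts as the identity on vectors with sum zero on each antichain. On vectors which are constant on each antichain it acts by
$$\begin{pmatrix}1&pb&pc\\ qa&1&pc\\ qa&qb&1\end{pmatrix},$$
which has the stated determinant. In the neutral case $ab/c=ab-a-b$, and this matrix sends $(1-bp,\;1-aq,\;qab/c)^T$ to $(1,1,0)^T$. This gives the first two formulas. By Cramer's rule $v(\{y\})=F_{T(a-1,b,c)}$, which gives the third.
\end{proof}

Let $\two$ be the chain with two elements, and let $B=\two^6$ be the Boolean lattice with six atoms. For $1\leqslant i\leqslant6$ let $U_i$ be the set of elements of $B$ which are greater than or equal to the $i$-th atom. Put $\kappa=1-t+t^2$.

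\begin{lem}\label{boolean}
Every root of $\chi_B$ is a root of $t^3+1$. For $i\neq j$ we have
$$v(B)=v(U_i)=\frac{1+t^2}{\kappa},\qquad\langle B,U_i\rangle=\frac1\kappa,\qquad\langle U_i,B\rangle=\frac{t^2}{\kappa},\qquad\langle U_i,U_j\rangle=0.$$
\end{lem}
\begin{proof}
We have $\sigma_\two=\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)$ and $\sigma_\two^3=-I$. So $\sigma_B^3=I$, which proves the first statement. It also shows that the series in \eqref{series} equals $(a_0-a_1t+a_2t^2)/\kappa$ for subsets of $B$. Let $e\subset\two$ consist of the greatest element. In $\two$ the triples $(a_0,a_1,a_2)$ are
$$(1,0,-1)\ \text{ for }(\two,\two)\text{ and }(e,e),\qquad(1,1,0)\ \text{ for }(\two,e),\qquad(0,-1,-1)\ \text{ for }(e,\two).$$
The set $U_i$ is the product of $e$ in position $i$ with $\two$ in the other five positions. By \eqref{product} the triples for $(B,B)$ and $(U_i,U_i)$ are $(1,0,1)$. Those for $(B,U_i)$, $(U_i,B)$ and $(U_i,U_j)$ are $(1,0,0)$, $(0,0,1)$ and $(0,0,0)$ respectively.
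\end{proof}

\begin{ex}\label{cycle}
Let $r,s\geqslant3$. Let $A_{r,s}$ be a poset whose Hasse diagram is a cycle with $r$ arrows in one direction and $s$ in the other, and which has at least three minimal elements. Its incidence algebra is hereditary of type $\widetilde A_{r,s}$, so its Coxeter polynomial is $(t^r-1)(t^s-1)$ \cite{LP}.

Its value is $0$. Indeed, $Z^{-1}$ is the identity minus the matrix of arrows, and each vertex meets two arrows. So $w=Z^{-T}\one$ equals $-Z^{-1}\one$, and its entries have sum zero. Then $Hw=(q-p)\one$, and the value is $\one^Tw/(q-p)=0$.
\end{ex}

\section{Elementary moves and their values}\label{sec:moves}
We use two ways of enlarging a poset.

\begin{defn}\label{elmove}
Let $Y_1,\dots,Y_r$ be down-sets of $X$. To \textit{cap} them is to add pairwise incomparable elements $x_1,\dots,x_r$, with $x_i$ above exactly the elements of $Y_i$. Up-sets are capped dually, by new minimal elements.

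Let $Y$ be a down-set of $X$ and $U$ an up-set of another poset $X'$. To \textit{link} $Y$ to $U$ is to order $X\sqcup X'$ by putting, in addition, every element of $Y$ below every element of $U$.
\end{defn}

Both moves are analysed by Schur complements. Let $H_1$ be invertible, and put
$$H=\begin{pmatrix}H_1&M\\ M^*&H_2\end{pmatrix},\qquad\Sigma=H_2-M^*H_1^{-1}M.$$
Then $\det H=\det H_1\det\Sigma$. If $H$ is invertible, the lower right block of $H^{-1}$ is $\Sigma^{-1}$, and for column vectors $a=(a_1,a_2)$, $b=(b_1,b_2)$ we have
\begin{equation}\label{schur}
a^TH^{-1}b=a_1^TH_1^{-1}b_1+(a_2^T-a_1^TH_1^{-1}M)\,\Sigma^{-1}(b_2-M^*H_1^{-1}b_1).
\end{equation}

\begin{lem}\label{cap}
Let $X^+$ be obtained from $X$ by capping down-sets, or up-sets, $Y_1,\dots,Y_r$. Put $K=(\langle Y_i,Y_j\rangle)_{i,j}$.
\begin{enumerate}
\item We have $F_{X^+}=F_X\det(I-uK)$. If $X$ is neutral, then $H_{X^+}$ is congruent over $R$ to $H_X\oplus(I-uK)$.
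\item If the $Y_i$ are up-sets and $K$ is diagonal, then
$$v(X^+)=v(X)+\sum_i\frac{(1-q\langle X,Y_i\rangle)(1-p\langle Y_i,X\rangle)}{1-u\,v(Y_i)}.$$
\item Let $g=v(X)$. Adding a least or a greatest element to $X$ multiplies $F_X$ by $1-ug$ and gives a poset of value $1/(1-ug)$. The poset $\widehat X$ obtained by adding both has
$$F_{\widehat X}=F_X\,(1-u-ug).$$
\end{enumerate}
\end{lem}
\begin{proof}
Here $H_1=H_X$ and $H_2=I$. The columns of $M$ are $p\one_{Y_i}$ for down-sets and $q\one_{Y_i}$ for up-sets. In both cases $\Sigma=I-uK$. If $X$ is neutral then $H_X^{-1}M$ has entries in $R$, and it gives the required congruence. Part (2) is \eqref{schur}.

For a new least element take $r=1$ and $Y_1=X$. The new value is
$$g+\frac{(1-qg)(1-pg)}{1-ug}=\frac1{1-ug}.$$
A greatest element is handled by duality. Applying this twice gives the formula for $F_{\widehat X}$.
\end{proof}

\begin{lem}\label{link}
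Let $X$ and $X'$ be neutral. Let $Y\subseteq X$ be a down-set of value $0$ and $U\subseteq X'$ an up-set of value $g$. Then the poset obtained by linking $Y$ to $U$ is neutral. In it, the pairing of subsets $P,Q\subseteq X$ is
$$\langle P,Q\rangle+ug\,\langle P,Y\rangle\langle Y,Q\rangle,$$
where the brackets are computed in $X$.
\end{lem}
\begin{proof}
The Schur complement of $H_{X'}$ is $\Sigma=H_X-ug\one_Y\one_Y^T$. Since $\one_Y^TH_X^{-1}\one_Y=0$, it has determinant $1$ and inverse $H_X^{-1}+ugH_X^{-1}\one_Y\one_Y^TH_X^{-1}$.
\end{proof}

We first apply the moves to neutral posets. A \textit{block} is a neutral poset together with a strictly increasing function to $\{1,2,3\}$, called the \textit{level}. A \textit{port} of a block is a down-set, possibly empty, contained in levels $1$ and $2$. Disjoint unions of blocks are blocks. The opposite of a block is a block, with the levels reversed.

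\begin{prop}\label{gram}
Every hermitian $r\times r$ matrix over $R$ is of the form $(\langle Y_i,Y_j\rangle)_{i,j}$ for ports $Y_1,\dots,Y_r$ of some block.
\end{prop}
\begin{proof}
The set $\mc K_r$ of such matrices is closed under addition, by disjoint union. Let $\mc M\subseteq\mc K_1$ be the set of values of subsets of the first level of a block. It contains $1$, from a single point. By lemma \ref{tri} it contains $1-u$, from a minimal element of $T(6,3,2)$.

Let $g\in\mc M$ and $b\in\{2,3\}$. By duality there is a block $X'$ with a subset $U$ of its third level of value $g$. Let $X=T(5-b,b,6)\sqcup\{z\}$, with $z$ at level $1$, and take $y$ and $N$ as in lemma \ref{tri}. Since $v(N)=-1$, the port $Y=N\cup\{z\}$ has value $0$. Link $Y$ to $U$. By lemma \ref{link} the result is a block in which
\begin{equation}\label{wire}
v(\{z\})=1+ug,\qquad\langle\{y\},\{z\}\rangle=ug\,(1-bp).
\end{equation}
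So $\mc M$ is closed under $g\mapsto1+ug$. Starting from $1$ and $1-u$, we find in $\mc M$ polynomials in $u$ of every positive degree with leading coefficient $1$, and also with leading coefficient $-1$. The constants $1$ and $v(N)=-1$ lie in $\mc K_1$. By induction on the degree, $\mc K_1=\ZZ[u]$. It follows that $\mc K_r$ contains all diagonal hermitian matrices.

Let $E_{ij}$ denote the matrix units. Let $\Psi$ be the set of $\psi\in R$ such that $\psi E_{ij}+\bar\psi E_{ji}\in\mc K_r$ for all $i\neq j$. It is enough to show that $\Psi=R$. The pairing of any two ports lies in $\Psi$, because the diagonal entries can be cancelled. Taking the two ports equal shows that $\ZZ[u]\subseteq\Psi$. The set $\Psi$ is closed under addition and under the involution, and $-\psi=\bar\psi-(\psi+\bar\psi)$. So $\Psi$ is a group.

By lemma \ref{tri}, $\Psi$ contains $1-2p$ and $1-3p$, hence $p$. By \eqref{wire} it contains $ugp$ for every $g\in\mc M$. Since $\mc M$ has a monic element of each degree, $\Psi$ contains $p\,\ZZ[u]$. Therefore $\Psi=R$.
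\end{proof}

The blocks $T(a,b,c)$ used above do not become lattices when a least and a greatest element are added. For lattices we work with a different class of posets.

\begin{defn}
A poset $X$ is \textit{admissible} if
\begin{enumerate}
\item any two elements which have a common upper bound have a least one, and
\item every root of $\chi_X$ is a sixth root of unity.
\end{enumerate}
\end{defn}

If $X$ is admissible then $\widehat X$ is a lattice. Condition (2) says that the eigenvalues of $\sigma_X$ are sixth roots of unity. Hence disjoint unions and cartesian products of admissible posets are admissible. Adding a greatest element preserves condition (1).

The posets $\two$ and $B$ are admissible. So are $A_{3,6}$ and $A_{6,6}$: since they have at least three minimal elements, two incomparable elements have at most one common upper bound. Let $S$ be an antichain of three elements with a greatest element added. By lemma \ref{cap},
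\begin{equation}\label{star}
\chi_S=(1+t)^2\kappa,\qquad v(S)=\frac1{1-3u}=\frac{(1+t)^2}{\kappa},
\end{equation}
so $S$ is admissible too.

Now let $\Gamma$ be a simple graph with $V$ vertices and $E$ edges, in which every vertex has degree at most $6$. Take a copy of $B$ for each vertex. For each edge choose one atom in the copy at either end, in such a way that no atom is chosen twice. Let $W_e$ be the up-set generated by the two atoms chosen for the edge $e$. Let $D_\Gamma$ be the poset obtained by capping all the up-sets $W_e$.

\begin{prop}\label{graph}
The poset $D_\Gamma$ is admissible, and
$$\chi_{D_\Gamma}=\chi_B^V\left(\frac{(1-t)(1-t^3)}{1+t^3}\right)^{E},\qquad v(D_\Gamma)=\frac{V(1+t^2)-E(1+t+t^2)}{\kappa}.$$
\end{prop}
\begin{proof}
Let $x_e$ be the element which caps $W_e$. Consider two distinct elements which have a common upper bound. All their common upper bounds lie in a single copy of $B$. For two elements $x_e$ and $x_{e'}$ this holds because $\Gamma$ is simple, and in the other cases it is clear. Inside that copy, the elements above $x_e$ are those above one atom. So a least upper bound exists.

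Let $X$ be the disjoint union of the $V$ copies of $B$. By lemma \ref{boolean} the sets $W_e$ are pairwise orthogonal in $X$, and
$$1-u\,v(W_e)=1-\frac{2t(1+t^2)}{(1+t)(1+t^3)}=\frac{(1-t)(1-t^3)}{(1+t)(1+t^3)}.$$
Lemma \ref{cap}(1) now gives the formula for $\chi_{D_\Gamma}$, and admissibility follows. Lemma \ref{boolean} also gives
$$1-q\langle X,W_e\rangle=\frac{t^3-1}{1+t^3},\qquad1-p\langle W_e,X\rangle=\frac{1-t^3}{1+t^3}.$$
By lemma \ref{cap}(2), each edge therefore adds
$$-\frac{(1+t)(1-t^3)}{(1-t)(1+t^3)}=-\frac{1+t+t^2}{\kappa}$$
to the value $v(X)=V(1+t^2)/\kappa$.
\end{proof}

Let $D$ be the disjoint union of $D_{K_6}$ and eight copies of $S$, where $K_6$ is the complete graph on six vertices. Then $D$ is admissible, and
\begin{equation}\label{minus}
v(D)=\frac{6(1+t^2)-15(1+t+t^2)+8(1+t)^2}{\kappa}=-1.
\end{equation}

\begin{prop}\label{values}
Every element of $\ZZ[u]$ is the value of an admissible poset.
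\end{prop}
\begin{proof}
The set $\mc G$ of values of admissible posets contains $1$ and is closed under addition. By \eqref{series} and \eqref{minus} we have $a_k(D,D)=-1$ for all $k$. So $v(X\times D)=-v(X)$ by \eqref{product}, and $\mc G$ is a group.

Put $\varepsilon=1-u=(1+t+t^2)/(1+t)^2$. Suppose that $X$ is admissible of value $g$, and that $1-ug=\varepsilon^j$ for some $j\in\ZZ$. Adding a greatest element to $X$ multiplies $\chi_X$ by $(1+t)\varepsilon^j$, by lemma \ref{cap}(3). The result is therefore admissible, and its value is $\varepsilon^{-j}$.

Let $j\geqslant1$ and assume that $\varepsilon^i\in\mc G$ for $|i|<j$. Taking $g=1+\varepsilon+\dots+\varepsilon^{j-1}$ we have $1-ug=\varepsilon^j$, so $\varepsilon^{-j}\in\mc G$. Next taking $g=-(\varepsilon^{-1}+\dots+\varepsilon^{-j})$ we have $1-ug=\varepsilon^{-j}$, so $\varepsilon^j\in\mc G$. By induction $\mc G$ contains $\ZZ[\varepsilon]=\ZZ[u]$.
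\end{proof}

It remains to control the multiplicities of the sixth roots of unity. Let $\mc U$ be the multiplicative group of rational functions
$$c=(1+t)^{e_1}(1-t)^{e_2}(1+t+t^2)^{e_3}\kappa^{e_4},\qquad e_i\in\ZZ,$$
such that $e_2$ is even and $e_1-e_2+e_3-e_4=0$. The second condition says that the expansion of $c$ at $t=0$ has no linear term. The homomorphism
$$\delta:\mc U\longrightarrow\ZZ^2,\qquad\delta(c)=(e_1-e_2,\;e_3-e_2),$$
has kernel generated by $(t^6-1)^2$.

We call an admissible poset \textit{null} if its value is $0$. A self-reciprocal polynomial vanishes to even order at $t=1$. So by lemma \ref{necessary} the Coxeter polynomial of a null poset lies in $\mc U$.

\begin{prop}\label{null}
Every element of $\ZZ^2$ equals $\delta(\chi_X)$ for some null poset $X$.
\end{prop}
\begin{proof}
The set $\Delta$ of such elements is closed under addition. For a null poset $X$, the eigenvalues of $\sigma_X$ can be read from the exponents of $\chi_X$. They give
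$$\tr\sigma_X^2=e_1+e_2-e_3-e_4=-2(e_3-e_2),\qquad\tr\sigma_X^3=e_1-e_2-2e_3+2e_4=3(e_1-e_2).$$
The poset $X\times\two$ is null by \eqref{product}. Since $\tr\sigma_\two^2=-1$ and $\tr\sigma_\two^3=-2$, it follows that $\Delta$ is closed under $(i,j)\mapsto(-2i,-j)$.

By example \ref{cycle} the poset $A_{3,6}$ is null, with exponents $(1,2,2,1)$. So $\Delta$ contains $(-1,0)$ and $(2,0)$, and hence all of $\ZZ\times\{0\}$.

Let $\Gamma$ be the complement of a cycle of length seven, so that $V=7$ and $E=14$. By proposition \ref{graph} and \eqref{star}, the disjoint union of $D_\Gamma$ and seven copies of $S$ is null. By \eqref{minus}, so is the disjoint union of $D$ and a point. In these two posets each edge of the graph contributes $2$ to $e_2$ and $1$ to $e_3$, and nothing else contributes to these exponents. So $\Delta$ has elements with second coordinates $-14$ and $-15$, and therefore also $14$ and $15$. It follows that $\Delta=\ZZ^2$.
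\end{proof}

\section{Reduction to Normal Form}\label{sec:normal}
For a square integer matrix $C$ put $H_C=pC+qC^T$. We say that a hermitian matrix over $R$ is in \textit{normal form} if it equals $I-uK$ for some hermitian matrix $K$ over $R$.

\begin{lem}\label{normal}
If $C\in\SL_n(\ZZ)$ then $H_C$ is congruent over $R$ to a matrix in normal form.
\end{lem}
\begin{proof}
Write $C^{-1}$ as a product of elementary matrices $I+aE_{ij}$, with $a\in\ZZ$ and $i\neq j$. Replace each $a$ by $ap$. We obtain $G\in\SL_n(R)$ which equals $I$ at $p=0$ and $C^{-1}$ at $p=1$. Then $G^*$ equals $C^{-T}$ at $p=0$ and $I$ at $p=1$. So $G^*H_CG$ equals $I$ at both points. Hence it is of the form $I-uK$ with $K$ over $R$, and $K$ is hermitian because $\bar u=u$.
\end{proof}

\begin{prop}\label{realize}
Let $K$ be a hermitian $r\times r$ matrix over $R$, with $r\geqslant1$. For every sufficiently large $m$ there is a connected poset $X$ with $m$ elements and no chain of four elements, such that $H_X$ is congruent over $R$ to $H'\oplus(I-uK)$ for a hermitian matrix $H'$ of determinant $1$.
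\end{prop}
\begin{proof}
By proposition \ref{gram}, $K$ is the matrix of pairings of ports $Y_1,\dots,Y_r$ of a block. We discard the connected components of this block which meet no $Y_i$.

Let $(a,b,c)$ be one of $(2,3,6)$, $(2,6,3)$ and $(3,6,2)$. The disjoint union of $T(a,b,c)$ and $ab-a-b$ points at level $1$ is a block, of size $12$, $15$ or $20$ respectively. By lemma \ref{tri}, the union of $N$ and these points is a port of value $0$, and it meets every component. We may add such a block to ours and adjoin its port to every $Y_i$ without changing $K$. We do this at least once. Since $\gcd(12,15,20)=1$, every sufficiently large size can be reached.

Now cap $Y_1,\dots,Y_r$, and put the new elements at level $3$. The result is connected and has no chain of four elements. The statement on its pencil is lemma \ref{cap}(1).
\end{proof}

Combining lemma \ref{normal} with proposition \ref{realize} gives the following.

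\begin{thm}\label{cartan}
Let $C\in\SL_n(\ZZ)$. There is a connected poset $X$ with no chain of four elements such that $H_X$ is congruent over $R$ to $H'\oplus H_C$, for a hermitian matrix $H'$ of determinant $1$. In particular the Coxeter transformation of $X$ and the matrix $-C^{-1}C^T$ have the same Jordan blocks at every eigenvalue other than $-1$.
\end{thm}
\begin{proof}
Only the last statement needs an argument. The matrices $H_X$ and $H_C$ have isomorphic cokernels over $\mathbb{C}[t,(1+t)^{-1}]$. The cokernel of $H_C$ is that of $tI+C^{-1}C^T$, so it records exactly these Jordan blocks. The same holds for $H_X$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
Clearly (3) implies (2), and (2) implies (1) by lemma \ref{necessary}. Assume (1), and let $n=\deg f$. By lemma \ref{recip} we can write $f/(1+t)^n=1-ug$ with $g\in\ZZ[u]$. Apply proposition \ref{realize} to the $1\times1$ matrix $(g)$. The units of $R$ are $\pm1$, so congruence preserves determinants. The resulting poset with $m$ elements therefore has Coxeter polynomial $(1+t)^{m-n}f$.
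\end{proof}

\begin{ex}
For $f=t^2+3t+1$ we have $g=-1$. Capping the port $N$ of $T(2,3,6)$ gives $T(2,3,7)$, whose Coxeter polynomial is $(t+1)^{10}(t^2+3t+1)$.
\end{ex}

\begin{proof}[Proof of theorem \ref{main2}]
Again (3) implies (2). The polynomial $(t^6-1)^{2k}$ is monic and self-reciprocal and has no linear term, so (2) implies (1) by lemma \ref{necessary}.

Assume (1), and put $F=f/(1+t)^n\in1+u\ZZ[u]$. By proposition \ref{values} there is an admissible poset $X$ of value $g=(1-u-F)/u$. Then $\widehat X$ is a lattice, and lemma \ref{cap}(3) gives
$$\chi_{\widehat X}=(1+t)^{|X|+2}F_XF=cf,\qquad\text{where } c=(1+t)^{2-n}\chi_X.$$
The zeros and poles of $c$ are sixth roots of unity, and its order at $t=1$ is even. Both $\chi_{\widehat X}$ and $f$ begin $1+t+\cdots$, so $c$ has constant term $1$ and no linear term. Hence $c\in\mc U$.

By proposition \ref{null} there is a null poset $X'$ with $\delta(\chi_{X'})=-\delta(c)$. Then $c\chi_{X'}=(t^6-1)^{2k_0}$ for some integer $k_0$. The poset $A_{6,6}$ is null and has Coxeter polynomial $(t^6-1)^2$. For $k\geqslant k_0$ let $X_k$ be the disjoint union of $X$, $X'$ and $k-k_0$ copies of $A_{6,6}$. This poset is admissible and still has value $g$. The same computation shows that the lattice $\widehat{X_k}$ has Coxeter polynomial
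$$(1+t)^{2-n}\chi_{X_k}f=(t^6-1)^{2k}f.\qedhere$$
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
Multiplying $f$ by $(t+1)^i(t-1)^{2j}$ adds $i-2j$ to its coefficient of $t$. So we can make this coefficient $1$ and apply theorem \ref{main2}.

Let $h\in\ZZ[t]$ be monic of degree $d$, with $h(0)=\pm1$. Then $h(0)\,t^dh(t)h(1/t)$ is monic and self-reciprocal, and its Mahler measure is the square of that of $h$. Taking for $h$ the minimal polynomial of a unit shows that every unit occurs in (1). Conversely the roots of $\chi_X$ are units, because $\chi_X$ is monic and $\chi_X(0)=1$. Part (2) also follows, since after removing factors of $t$ a monic integer polynomial of Mahler measure less than $2$ has constant term $\pm1$.
\end{proof}

\begin{rem}
We finish with some comments on the hypotheses and on the method.

The bound on chains in theorem \ref{main1} is best possible. A poset with no chain of three elements is obtained by capping down-sets of an antichain. So $F_X=\det(I-uK)$ with $K$ a positive semidefinite integer matrix. Every root $t\neq-1$ of $\chi_X$ then has $(1+t)^2/t>0$, which excludes $t^2+3t+1$.

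Powers of $t+1$ cannot serve as the stabilizing factor for lattices. By lemma \ref{necessary} the exponent would be determined by the second coefficient of $f$, and there are only finitely many lattices of each size. We do not know whether theorem \ref{main2} has an analogue for distributive lattices.

Lemma \ref{cap}(1) is a form of the usual formula for the Coxeter polynomial of a one-point extension, see \cite{H2}, and the value of a poset is closely related to Ladkani's refined Coxeter polynomials \cite{L2}. The strategy of showing that a set of values is closed under sums, negatives and a continued fraction step comes from Salez \cite{S}. He works with trees and one eigenvalue at a time. Here the values are identities of rational functions, and lemma \ref{tri} and equation \eqref{minus} supply negative constants, which is what allows us to prescribe the whole polynomial. Treating $tC+C^T$ as a hermitian matrix up to stabilization is standard practice for Seifert matrices in knot theory.
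\end{rem}

\end{document}
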